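\documentclass[10pt,english]{smfart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,url,smfthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\CH}{CH}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frakm}{\mathfrak{m}}

\title{Semismall K-equivalence by discrepancies and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\def\smfbyname{}

\begin{abstract}
We give a short proof of Liu's theorem that two K-equivalent semismall resolutions have isomorphic direct images of the constant sheaf over a local ring, and isomorphic Chow motives over that ring when they are projective. The components of the fibres are matched by their discrepancies, and the direct images are identified by cancelling a largest common summand.
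\end{abstract}
\begin{altabstract}
Nous donnons une preuve courte du th\'eor\`eme de Liu selon lequel deux r\'esolutions semi-petites K-\'equivalentes ont des images directes du faisceau constant isomorphes sur un anneau local, ainsi que des motifs de Chow isomorphes sur cet anneau lorsqu'elles sont projectives. La preuve repose sur un calcul de discr\'epances et sur la simplification par un facteur direct commun maximal.
\end{altabstract}
\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
Birational minimal models, and more generally K-equivalent varieties, are expected to share most of their cohomological invariants. Early evidence came from Koll\'ar's study of threefold flops \cite{Kol}. In any dimension, Batyrev \cite{Bat} and Wang \cite{Wang1} obtained the equality of Betti numbers by $p$-adic integration, and Kontsevich's motivic integration, developed in \cite{DL}, gives that of Hodge numbers. The integral cohomology groups agree as well; see Satriano and Sundbo \cite{SS} and the earlier sources they name. These methods do not supply a correspondence between the two varieties. Wang \cite{Wang2} conjectured that some correspondence identifies their Chow motives, and such correspondences have been found for ordinary flops \cite{LLW} and for stratified Mukai flops \cite{FW}. Liu \cite{Liu} proved that one exists, with coefficients in any noetherian local ring, when both varieties are semismall over a common base.
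\smallskip

This article gives a shorter proof of Liu's result (Theorem~\ref{main}). The only earlier proof we know is Liu's own. It compares the top cohomology of the fibres by means of arc spaces. It then builds the isomorphism one stratum at a time, using recollement, the bimodule structure of $\mathrm{Ext}^1$ and a lifting lemma for units. We keep two of its ideas: that the top cohomology of the fibres is the thing to compare, and that morphisms between the direct images extend from open subsets because they are cycles. As in \cite{Liu}, the passage from sheaves to motives is that of Corti and Hanamura \cite{CH} and of de Cataldo and Migliorini \cite{dCM}. The two long parts of the proof are replaced.
\smallskip

In place of arc spaces we use one blow-up. Over a subvariety of codimension $2c$ in the base, the components that matter correspond to the divisorial valuations of log discrepancy $c$ centred on it (Lemma~\ref{bij}). K-equivalence does not change this set of valuations. The idea of attaching valuations to such components goes back to work on the McKay correspondence by Ito and Reid \cite{IR} and, for semismall resolutions, by Kaledin \cite{Kal}.
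\smallskip

In place of the gluing we use cancellation (Lemma~\ref{crit}). Over a field, remove a largest common summand from the two direct images. If anything remained, the two remainders would agree near a generic point of their support, and Fitting's lemma would give a further common summand. The device of extending an isomorphism and its inverse and then splitting off a summand is borrowed from the uniqueness theorem for parity sheaves \cite[Theorem 2.12]{JMW}. McNamara, and Hone and Williamson, used it to show that the summand with dense support does not depend on the resolution; see \cite{HW}. Here it is applied to summands of any support. A determinant then takes us from the residue field to the local ring.

\section{Preliminaries and notations}
Varieties are integral separated schemes of finite type over $\bfC$. The words open, closed and dense refer to the Zariski topology, while sheaves are taken in the classical topology. Coefficient rings are commutative, and $k$ denotes a field of any characteristic.

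\subsection{Perverse sheaves and semismall maps}
We need two standard facts from \cite{BBD} about perverse sheaves of $k$-vector spaces on a variety $Y$.
\begin{enumerate}
\item[(P1)] They form a full subcategory of $D^b(Y,k)$ which is abelian and in which every object has finite length.
\item[(P2)] Let $i\colon T\to Y$ be a smooth closed subvariety of dimension $d$. A perverse sheaf supported on $T$, with locally constant cohomology sheaves on $T$, has the form $i_*L[d]$ for a local system $L$ of finite rank.
\end{enumerate}

Let $f\colon X\to Y$ be proper and birational, with $X$ smooth of dimension $n$. It is \emph{semismall} if $\dim X\times_YX=n$. In that case every closed subvariety $E\subseteq X$ satisfies
\begin{equation}\label{ss}
2\dim E\le n+\dim f(E),
\end{equation}
because $\dim E\times_YE\ge 2\dim E-\dim f(E)$. Moreover $Rf_*k[n]$ is perverse \cite{BM}. Indeed it is self-dual, and its $\calH^{-d}$ is supported where the fibres have dimension at least $(n-d)/2$, a locus of dimension at most $d$ by \eqref{ss}.

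\subsection{Divisors and discrepancies}
Let $g\colon Z\to X$ be a birational morphism of smooth varieties, not necessarily proper, and let $K_{Z/X}$ be the divisor of its Jacobian determinant. This divisor is effective. Away from it $g$ is \'etale and birational, hence an open immersion. For birational morphisms $Z\xrightarrow{h}B\to X$ of smooth varieties, the chain rule reads
\begin{equation}\label{chain}
K_{Z/X}=K_{Z/B}+h^*K_{B/X}.
\end{equation}

A prime divisor $D$ on such a $Z$ is called a \emph{divisor over $X$}. Two of them are identified if they define the same valuation of $\bfC(X)$, that is, if the birational map between the ambient varieties identifies neighbourhoods of their generic points. In particular we may shrink $Z$ around the generic point of $D$. The \emph{centre} of $D$ on $X$ is the closure of $g(D)$, and its \emph{log discrepancy} is $a_X(D)=1+\ord_DK_{Z/X}$.
\smallskip

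Let $E\subsetneq X$ be a closed subvariety of codimension $c$. Let $B$ be the blow-up of $X\setminus\Sing E$ along the smooth part of $E$, and let $D_E\subset B$ be the inverse image of $E$. Then $K_{B/X}=(c-1)D_E$, so $a_X(D_E)=c$. As a projective bundle, $D_E$ is birational over $E$ to $E\times\bfA^{c-1}$. The following lemma is classical; compare \cite[\S 2.3]{KM}.

\begin{lemm}\label{disc}
If a divisor $D$ over $X$ has centre $E$, then $a_X(D)\ge\codim E$, with equality only for $D=D_E$.
\end{lemm}
\begin{proof}
After shrinking $Z$, the valuative criterion of properness lifts $g$ to a morphism $h\colon Z\to B$, and $h(D)\subseteq D_E$. By \eqref{chain},
\[
a_X(D)=1+\ord_DK_{Z/B}+(c-1)\ord_Dh^*D_E\ge 1+0+(c-1)=c .
\]
Equality forces $\ord_DK_{Z/B}=0$. Then $h$ is an open immersion near the generic point of $D$, so $D=D_E$.
\end{proof}

\section{Comparison over subvarieties}
In this section and the next, $f\colon X\to Y$ and $f'\colon X'\to Y$ are proper birational semismall morphisms, with $X$ and $X'$ smooth of dimension $n$. We assume that $X$ and $X'$ are \emph{K-equivalent} through $f'^{-1}\circ f$. This means that there is a smooth variety $Z_0$ with proper birational morphisms to $X$ and $X'$, compatible with the maps to $Y$, such that $K_{Z_0/X}=K_{Z_0/X'}$.
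\smallskip

If $D\subset Z$ is a divisor over $X$, then $Z\to X$ lifts to $Z_0$ after shrinking $Z$. The same holds for $X'$. So $X$ and $X'$ have the same divisors over them, and \eqref{chain} gives
\begin{equation}\label{K}
a_X(D)=a_{X'}(D).
\end{equation}
The centre of $D$ on $Y$ is the common image of its centres on $X$ and $X'$.
\smallskip

Fix a closed subvariety $S\subseteq Y$ of dimension $d$. For sheaves on $S$, we write $\mathcal F\approx\mathcal G$ if they are isomorphic on some dense open subset of $S$. We shall prove the following.

\begin{prop}\label{cmp}
We have $(R^{n-d}f_*k)|_S\approx(R^{n-d}f'_*k)|_S$.
\end{prop}

We first match the largest components of $f^{-1}(S)$ with those of $f'^{-1}(S)$. We then check that matched components contribute the same sheaf.

\begin{lemm}\label{bij}
Suppose that $n-d=2c$ for an integer $c\ge1$. Let $\calE$ be the set of closed subvarieties $E\subset X$ of codimension $c$ with $f(E)=S$. Let $\calD$ be the set of divisors over $X$ with log discrepancy $c$ and centre $S$ on $Y$. Then $E\mapsto D_E$ is a bijection from $\calE$ to $\calD$.
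\end{lemm}
\begin{proof}
For $E\in\calE$, the divisor $D_E$ lies in $\calD$, and $E$ is recovered as its centre on $X$. Conversely, let $D\in\calD$ have centre $E$ on $X$. Then $f(E)=S$, and Lemma~\ref{disc} and \eqref{ss} give
\[
c=a_X(D)\ge\codim E\ge\tfrac12(n-d)=c .
\]
Hence $E\in\calE$, and $D=D_E$ by the case of equality in Lemma~\ref{disc}.
\end{proof}

For a dominant morphism of varieties $p\colon W\to S$, put $L(W)=R^{2r}p_!k$, where $r=\dim W-d$.

\begin{lemm}\label{top}
\begin{enumerate}
\item[(a)] Let $p\colon W\to S$ be any separated morphism of finite type, and let $r\ge0$ be an integer. Removing from $W$ a closed subset $W_0$ of dimension less than $d+r$ does not change $R^{2r}p_!k$ up to $\approx$.
\item[(b)] Let $W$ and $W'$ be varieties dominating $S$. If $W'$ is birational over $S$ to $W\times\bfA^m$ for some $m\ge0$, then $L(W')\approx L(W)$.
\end{enumerate}
\end{lemm}
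\begin{proof}
Over a dense open subset of $S$, the fibres of $W_0$ have dimension at most $r-1$. They have no compactly supported cohomology in degrees $2r-1$ and $2r$, so (a) follows from the long exact sequence of the pair $(W,W_0)$.

By (a), the sheaf $L(W)$ depends, up to $\approx$, only on the birational class of $W$ over $S$. Also $L(W\times\bfA^m)\cong L(W)$, since the projection $\pi\colon W\times\bfA^m\to W$ satisfies $R\pi_!k\cong k[-2m]$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cmp}]
If $S=Y$, both sheaves are generically constant of rank one. Assume that $S\ne Y$. By \eqref{ss}, the components of $f^{-1}(S)$ have dimension at most $(n+d)/2$, and any component of that dimension maps onto $S$. The same holds for $f'$. If $n-d$ is odd, the general fibres over $S$ therefore have dimension less than $(n-d)/2$, and both sheaves vanish generically on $S$.

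Let $n-d=2c$. Then $\calE$ is the set of components of $f^{-1}(S)$ of the largest possible dimension $d+c$. Remove from $f^{-1}(S)$ the other components and the pairwise intersections of members of $\calE$. What remains is a disjoint union of dense open subsets of the $E\in\calE$. Proper base change and Lemmas~\ref{top} and~\ref{bij} give
\[
(R^{2c}f_*k)|_S\approx\bigoplus_{E\in\calE}L(E)\approx\bigoplus_{E\in\calE}L(D_E)\approx\bigoplus_{D\in\calD}L(D).
\]
In the last sum, $D$ is determined up to birational equivalence over $S$ by its valuation, so $L(D)$ is well defined up to $\approx$. By \eqref{K}, the set $\calD$ is the same for $X$ and $X'$. The same sum therefore computes $(R^{2c}f'_*k)|_S$.
\end{proof}

\section{Cancellation of perverse sheaves}
We begin with the known description of morphisms between the direct images. Write $f_1\colon X_1\to Y$ for $f$ and $f_2\colon X_2\to Y$ for $f'$. For a ring $\Lambda$ and $i,j\in\{1,2\}$, put
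\[
P_{i,\Lambda}=Rf_{i*}\Lambda[n],\qquad W_{ij}=X_i\times_YX_j,\qquad C_{ij}=\Hom(P_{i,\bfZ},P_{j,\bfZ}).
\]
The projection formula gives $\Lambda\otimes^L_{\bfZ}P_{i,\bfZ}\cong P_{i,\Lambda}$. If a component of $W_{ij}$ has images $E$, $E'$ and $S$ in $X_i$, $X_j$ and $Y$, its dimension is at most $\dim E+\dim E'-\dim S$. So $\dim W_{ij}\le n$ by \eqref{ss}, and the group of cycles $Z_n(W_{ij})=\CH_n(W_{ij})$ is free of finite rank.

\begin{lemm}[{\cite[Lemma 8.6.1]{CG}, \cite{CH}, \cite{dCM}}]\label{hom}
\begin{enumerate}
\item[(a)] Let $\Lambda$ be $\bfZ$ or a field. For $U\subseteq Y$ open, there are isomorphisms
\[
\Hom(P_{i,\Lambda}|_U,P_{j,\Lambda}|_U)\cong Z_n(W_{ij}\times_YU)\otimes\Lambda ,
\]
compatible with shrinking $U$ and with extension of scalars from $\bfZ$.
\item[(b)] If $X$ and $X'$ are projective, the resulting maps $C_{ij}\to\CH_n(X_i\times X_j)$ take composition of morphisms to composition of correspondences, and identities to diagonals.
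\end{enumerate}
\end{lemm}
\begin{proof}
(a) We may take $U=Y$. Let $q_1\colon W_{ij}\to X_i$ and $q_2\colon W_{ij}\to X_j$ be the projections. Adjunction, base change and the orientation of $X_j$ give
\begin{align*}
\Hom(Rf_{i!}\Lambda,Rf_{j*}\Lambda)&\cong\Hom(\Lambda,f_i^!Rf_{j*}\Lambda)\cong\Hom(\Lambda,Rq_{1*}q_2^!\Lambda)\\
&\cong H^0(W_{ij},q_2^!\Lambda)\cong H^{\BM}_{2n}(W_{ij},\Lambda).
\end{align*}
Since $\dim W_{ij}\le n$, the last group is free on the $n$-dimensional components. Each step commutes with restriction to open subsets and with extension of scalars.

(b) Let two composable morphisms have cycles $\alpha\in Z_n(W_{ij})$ and $\beta\in Z_n(W_{jl})$. With rational coefficients, their composite has cycle $p_*\delta^!(\alpha\times\beta)$, where $\delta$ is the diagonal embedding of $X_j$ and $p\colon X_i\times_YX_j\times_YX_l\to W_{il}$ is the projection. This is \cite[Lemmas 2.21 and 2.23]{CH}; see also \cite[Lemma 2.3.3 and the proof of Theorem 2.4.1]{dCM}. As $Z_n(W_{il})$ is torsion free, the formula holds over $\bfZ$. The diagonals are the units for this product, so they correspond to the identities. Finally, $\delta^!$ commutes with proper push-forward \cite[Theorem 6.2(a)]{Ful}, so the product maps to the usual composition of correspondences.
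\end{proof}

Part (a) has two consequences. First, $C_{ij}$ is free of finite rank and $C_{ij}\otimes k=\Hom(P_{i,k},P_{j,k})$. Second, as observed in \cite{Liu}, every morphism $P_{i,k}|_U\to P_{j,k}|_U$ extends to $Y$: take the closure of its cycle. These will be combined with the following criterion, proved in Section~\ref{secproof}.

\begin{lemm}\label{crit}
Let $P$ and $P'$ be perverse sheaves of $k$-vector spaces on a variety $Y$. Assume that:
\begin{enumerate}
\item[(i)] for every open $U\subseteq Y$, all morphisms $P|_U\to P'|_U$ and $P'|_U\to P|_U$ extend to $Y$;
\item[(ii)] for every closed subvariety $S\subseteq Y$, of dimension $d$ say, $\calH^{-d}P$ and $\calH^{-d}P'$ have isomorphic restrictions to a dense open subset of $S$.
\end{enumerate}
Then $P\cong P'$.
\end{lemm}

\begin{theo}[Liu]\label{main}
Let $f\colon X\to Y$ and $f'\colon X'\to Y$ be proper birational semismall morphisms of complex varieties, where $X$ and $X'$ are smooth of dimension $n$ and K-equivalent through $f'^{-1}\circ f$. For every local ring $\Lambda$,
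\[
Rf_*\Lambda[n]\cong Rf'_*\Lambda[n]
\]
in $D^b(Y,\Lambda)$. If $X$ and $X'$ are projective, their Chow motives with coefficients in $\Lambda$ are isomorphic:
\[
M(X)_\Lambda\cong M(X')_\Lambda .
\]
\end{theo}
\begin{proof}
Let $\frakm$ be the maximal ideal of $\Lambda$ and $k=\Lambda/\frakm$. The perverse sheaves $P_{1,k}$ and $P_{2,k}$ satisfy (i) by Lemma~\ref{hom} and (ii) by Proposition~\ref{cmp}. By Lemma~\ref{crit}, there are mutually inverse elements of $C_{12}\otimes k$ and $C_{21}\otimes k$. Lift them to $\varphi\in C_{12}\otimes\Lambda$ and $\psi\in C_{21}\otimes\Lambda$.

Left and right multiplication by $\psi\varphi$ are endomorphisms of the finite free $\Lambda$-module $C_{11}\otimes\Lambda$. Their determinants are congruent to $1$ modulo $\frakm$, so both are bijective and $\psi\varphi$ is a unit. Likewise $\varphi\psi$ is a unit of $C_{22}\otimes\Lambda$. Hence $\varphi$ has a two-sided inverse in $C_{21}\otimes\Lambda$.

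The functor $\Lambda\otimes^L_{\bfZ}-$ induces maps $C_{ij}\otimes\Lambda\to\Hom(P_{i,\Lambda},P_{j,\Lambda})$ that preserve composition and identities. In the projective case, Lemma~\ref{hom}(b) gives such maps $C_{ij}\otimes\Lambda\to\CH_n(X_i\times X_j)\otimes\Lambda$. The images of $\varphi$ are the two required isomorphisms.
\end{proof}

In \cite{Liu} the morphisms are projective and $\Lambda$ is noetherian; neither assumption was needed above. The conventions there also allow reducible varieties. That case follows by applying the theorem to each connected component of $X$, its image in $Y$ and the corresponding component of $X'$. We also recover the corollary drawn in \cite{Liu}.

\begin{coro}
For $X$ and $X'$ as in Theorem~\ref{main}, the groups $H^i(X,\bfZ)$ and $H^i(X',\bfZ)$ are isomorphic for all $i$, and so are $H^i(X,\bfF_p)$ and $H^i(X',\bfF_p)$ for all primes $p$.
\end{coro}
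\begin{proof}
Take hypercohomology with $\Lambda=\bfF_p$ and with $\Lambda=\bfZ_{(p)}$. We have $H^i(X,\bfZ_{(p)})=H^i(X,\bfZ)\otimes\bfZ_{(p)}$, and a finitely generated abelian group is determined up to isomorphism by its localisations at all primes.
\end{proof}

\section{Proof of Lemma \ref{crit}}\label{secproof}
By (P1) we can choose decompositions
\[
P\cong A\oplus B,\qquad P'\cong A\oplus B'
\]
in which the length of $A$ is as large as possible. We claim that $B=B'=0$. Suppose not, and let $S$ be an irreducible component of the support $\Sigma$ of $B\oplus B'$. Put $d=\dim S$.
\smallskip

Choose a smooth dense open subset $T\subseteq S$ that meets no other component of $\Sigma$. Shrink it so that the cohomology sheaves of $A$, $B$ and $B'$ are locally constant on $T$ and the isomorphism in (ii) holds on $T$. The set $U=Y\setminus(\Sigma\setminus T)$ is open, and $U\cap\Sigma=T$. Let $i\colon T\to U$ be the inclusion. By (P2),
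\[
B|_U\cong i_*L[d],\qquad B'|_U\cong i_*L'[d]
\]
for local systems $L$ and $L'$ on $T$, not both zero. With $N=(\calH^{-d}A)|_T$, hypothesis (ii) reads $N\oplus L\cong N\oplus L'$. These are finite-dimensional representations of $\pi_1(T)$, so $L\cong L'$ by the Krull--Schmidt theorem. Thus $B|_U\cong B'|_U\ne0$.
\smallskip

Hypothesis (i) passes to the summands $B$ and $B'$: add the zero map on $A|_U$, extend to $Y$, and take the relevant matrix entry. So this isomorphism and its inverse extend to morphisms $u\colon B\to B'$ and $v\colon B'\to B$. The endomorphism $w=vu$ is the identity on $B|_U\neq0$, so it is not nilpotent. By Fitting's lemma, for $m$ large,
\[
B=\ker w^m\oplus I,\qquad I=\im w^m\ne0,
\]
and $w$ restricts to an automorphism of $I$. This automorphism is the composite
\[
I\hookrightarrow B\xrightarrow{\,u\,}B'\xrightarrow{\,v\,}B\twoheadrightarrow I ,
\]
so $I$ is a direct summand of $B'$ as well as of $B$. Then $A\oplus I$ is a common summand of $P$ and $P'$ of greater length than $A$, a contradiction. Hence $P\cong A\cong P'$.\qed

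\end{document}
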